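\documentclass[envcountsect,runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\true}{\mathbf{tt}}
\newcommand{\false}{\mathbf{ff}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\GF}{\mathbf{GF}}
\newcommand{\FG}{\mathbf{FG}}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\W}{\mathbin{\mathbf{W}}}
\newcommand{\M}{\mathbin{\mathbf{M}}}
\newcommand{\R}{\mathbin{\mathbf{R}}}
\newcommand{\hole}{[\,\cdot\,]}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tv}[1]{\langle #1\rangle}
\newcommand{\Search}{\mathrm{Search}}

\begin{document}

\title{An Almost Polynomial Bound for \\ the Normalization of Linear Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{An Almost Polynomial Bound for the Normalization of LTL}
\institute{}
\maketitle

\begin{abstract}
Chang, Manna, and Pnueli showed that every LTL formula has an equivalent in $\Delta_2$, the fragment with at most one alternation between strong and weak temporal operators. Their construction is non-elementary. Sickert and Esparza reduced the blow-up to a single exponential, and Esparza, Rubio, and Sickert gave a rewrite system that turns a formula with $n$ nodes into a normal form with at most $4^{7n}$ nodes. We show that an exponential blow-up is unnecessary: $n^{O(\log\log n)}$ nodes suffice. Moreover, if equal subformulas of the output are shared, then a normal form of polynomial size can be computed in polynomial time. The construction replaces the case distinction over the set of subformulas that hold infinitely often by a case distinction over one weighted count. We also show that an exponential blow-up is unavoidable when the input itself shares subformulas.
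\end{abstract}

\section{Introduction}

The safety-progress hierarchy of temporal properties goes back to Lichtenstein, Pnueli, and Zuck \cite{LPZ85} and was developed by Manna and Pnueli \cite{MP90}. Chang, Manna, and Pnueli \cite{CMP92} matched its classes with fragments of Linear Temporal Logic (LTL) that limit the alternation between strong and weak temporal operators. One alternation turns out to be enough: every formula has an equivalent in the fragment $\Delta_2$. This is the Normalization Theorem. Its original proof passes through automata and gives a non-elementary bound.

Sickert and Esparza \cite{SE20} found a syntactic proof that produces a formula of size $2^{O(n)}$ from one of size $n$. Esparza, Rubio, and Sickert \cite{ERS23} then obtained a normal form by means of six rewrite rules, and their main theorem bounds its size by $4^{7n}$. The journal article \cite{ERS24} contains both procedures and points out that no lower bound is known. Normalization is now used in synthesis tools and in a recent translation of LTL into LTLf+, where the bound is still $2^{O(n)}$ \cite{WPDV26}. We know of no earlier subexponential bound, either for the syntax tree of the result or for its number of distinct subformulas.

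Both procedures distinguish cases according to \emph{which} subformulas hold infinitely often, and there are exponentially many cases. In this paper we show that it suffices to know \emph{how many} formulas of a suitable family hold infinitely often, counted with weights. This leaves polynomially many cases. Our main result (Theorem~\ref{thm:main}) states that every formula with $n$ nodes has
\begin{itemize}
\item an equivalent formula in normal form with $n^{O(\log\log n)}$ nodes, and
\item an equivalent formula in normal form with $n^{O(1)}$ distinct subformulas, computable in polynomial time.
\end{itemize}

Several ingredients come from complexity theory. Simulating negation by a threshold function, once the number of true inputs is known, is Berkowitz's technique for slice functions \cite{Ber82}. Encoding the answers to a tree of dependent queries in one polynomially bounded weighted sum is due to Gottlob \cite{Got95}, who did so for NP oracles; see \cite{GR22} for an extension based on separators. We also use the decomposition of formulas of Spira \cite{Spi71} and a variant of the game of Karchmer and Wigderson \cite{KW90}. Our last step is the translation into $\Sigma_2$ of \cite{SE20}, with guards in place of guesses. Two things have to be added. The first is a balancing theorem for the limit behaviour of LTL formulas. The second is a way to evaluate the weighted sum by small formulas, since a formula, unlike an NP oracle, cannot guess the answers to all queries.

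Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:hier} recalls the normal form and shows the idea on an example. Section~\ref{sec:main} contains the construction and the proof of the main theorem, and Section~\ref{sec:summary} summarizes it. Section~\ref{sec:ext} draws some consequences and proves the lower bound for inputs with sharing.

\section{Preliminaries}\label{sec:prelim}

We use the syntax of \cite[Section 2]{ERS23}. Formulas over a finite set $Ap$ of atomic propositions are in negation normal form:
\[
\varphi ::= \true \mid \false \mid a \mid \neg a \mid \varphi\wedge\varphi \mid \varphi\vee\varphi \mid \X\varphi \mid \varphi\U\varphi \mid \varphi\M\varphi \mid \varphi\W\varphi \mid \varphi\R\varphi .
\]
They are interpreted on infinite words $w$ over $2^{Ap}$. We write $w_i$ for the suffix of $w$ that starts at position $i$, and say that $\varphi$ holds at position $i$ if $w_i\models\varphi$. Literals and Boolean connectives have their usual meaning, and
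\[
\begin{array}{lcl}
w\models \X\alpha &\text{ iff }& w_1\models\alpha,\\
w\models \alpha\U\beta &\text{ iff }& \exists k.\ w_k\models\beta \text{ and } \forall j<k.\ w_j\models\alpha,\\
w\models \alpha\M\beta &\text{ iff }& \exists k.\ w_k\models\alpha \text{ and } \forall j\le k.\ w_j\models\beta,\\
w\models \alpha\W\beta &\text{ iff }& w\models\alpha\U\beta \text{ or } \forall k.\ w_k\models\alpha,\\
w\models \alpha\R\beta &\text{ iff }& w\models\alpha\M\beta \text{ or } \forall k.\ w_k\models\beta.
\end{array}
\]
We put $\F\alpha=\true\U\alpha$ and $\G\alpha=\false\R\alpha$, and write $\equiv$ for equivalence. The \emph{dual} $\ov\varphi$ is obtained by exchanging $\true$ with $\false$, $a$ with $\neg a$, $\wedge$ with $\vee$, $\U$ with $\R$, and $\W$ with $\M$. It expresses the negation of $\varphi$. The \emph{size} $|\varphi|$ is the number of nodes of the syntax tree, and $\|\varphi\|$ is the number of distinct subformulas. For a statement $Z$, we let $\tv{Z}$ be the formula $\true$ if $Z$ holds and $\false$ otherwise. Logarithms are binary.

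\begin{definition}
We write $\alpha\sqsubseteq_w\beta$ if $\alpha$ implies $\beta$ at all but finitely many positions of $w$, and $\alpha\approx_w\beta$ if $\alpha\sqsubseteq_w\beta$ and $\beta\sqsubseteq_w\alpha$. A formula $\alpha$ is \emph{constant on $w$} if $\alpha\approx_w\true$ or $\alpha\approx_w\false$.
\end{definition}

A \emph{context} $C$ is a formula with exactly one occurrence of a placeholder $\hole$, which is not negated, and $C[\chi]$ is the result of putting $\chi$ in its place. All operators are monotone and refer only to the future. Hence $\chi\sqsubseteq_w\chi'$ implies $C[\chi]\sqsubseteq_w C[\chi']$. We use this without further mention, in particular in the form $C[\false]\sqsubseteq_w C[\chi]\sqsubseteq_w C[\true]$.

\section{The Safety-Progress Hierarchy}\label{sec:hier}

We only need the syntactic version of the hierarchy, in the notation of \cite{CP03,SE20}.

\begin{definition}
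The class $\Sigma_0=\Pi_0$ consists of the formulas without temporal operators. The class $\Sigma_{i+1}$ is the closure of $\Pi_i$ under $\wedge,\vee,\X,\U,\M$, the class $\Pi_{i+1}$ is the closure of $\Sigma_i$ under $\wedge,\vee,\X,\W,\R$, and $\Delta_i$ is the closure of $\Sigma_i\cup\Pi_i$ under $\wedge,\vee$.

A formula is in \emph{normal form} if it is a positive Boolean combination of formulas of $\Sigma_2$ and formulas $\GF\theta$ with $\theta\in\Sigma_1$.
\end{definition}

Formulas in normal form belong to $\Delta_2$. This is the normal form of \cite{ERS23}, with $\M$ treated like $\U$ and $\R$ like $\W$, as in Section 6 of that paper. The bound to be improved is the following one, which is proved there for formulas without $\M$ and $\R$.

\begin{theorem}[\cite{ERS23}]
Every formula $\varphi$ has an equivalent formula in normal form of size at most $4^{7|\varphi|}$.
\end{theorem}

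\begin{example}\label{ex}
Let $\varphi_k=\FG\bigvee_{i=1}^k(a_i\wedge\F b_i)$. The procedure of \cite{SE20} considers every possible set of propositions $b_i$ that hold infinitely often. Suppose instead that we only know that exactly $c$ of them do. Then $b_i$ is one of them iff at least $k-c$ of the \emph{other} $b_j$ eventually stop. Let $\mathrm{Th}_c$ be a monotone Boolean formula stating that at least $c$ of its arguments hold. We get
\[
\varphi_k\equiv\bigvee_{c=0}^{k}\Big(\mathrm{Th}_c(\GF b_1,\dots,\GF b_k)\wedge\FG\bigvee_{i=1}^k\big(a_i\wedge \mathrm{Th}_{k-c}(\G\neg b_j : j\ne i)\big)\Big).
\]
(If more than $c$ of the $b_i$ hold infinitely often, then the second conjunct is false.) The right-hand side is in normal form. It has polynomial size, because threshold functions have monotone formulas of logarithmic depth \cite{AKS83,Val84}.
\end{example}

In general the formulas to be counted contain alternations themselves. Counting once for every level of alternation would again give exponentially many cases. The next section shows how to manage with a single count.

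\section{Normalization by Counting}\label{sec:main}

Like \cite{ERS23}, we regard $\GF$ as an operator of its own. We use it to define an intermediate language in which all alternation goes through this operator.

\begin{definition}
A \emph{query} is an expression $\GF\sigma$, where $\sigma$ is a $\Sigma$-formula. A \emph{query literal} is a query or a negated query. A \emph{$\Sigma$-formula} is built from $\true$, $\false$, literals, and query literals using $\wedge,\vee,\X,\U,\M$. A \emph{$\Pi$-formula} is built from the same leaves using $\wedge,\vee,\X,\W,\R$. A \emph{switch} is built from $\true$, $\false$, and query literals using $\wedge,\vee$. The \emph{query depth} of a formula is the maximal number of nested queries in it.
\end{definition}

A query literal with body $\sigma$ has size $1+|\sigma|$. Dualization treats queries like atomic propositions. So it exchanges $\Sigma$-formulas with $\Pi$-formulas, and preserves size and query depth. For a $\Pi$-formula $\pi$ we write $\FG\pi$ for the query literal $\neg\GF\ov\pi$. A switch is both a $\Sigma$-formula and a $\Pi$-formula, and has the same truth value at all positions of a word. A $\Sigma$-formula without queries belongs to $\Sigma_1$.

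The construction has three stages.
\begin{enumerate}
\item We express the behaviour of a formula at almost all positions by a $\Sigma$-formula of polynomial size and logarithmic query depth.
\item We encode the truth values of all queries in one number of polynomial magnitude, and decode it by formulas of $\Sigma_1$.
\item We take care of the remaining positions and assemble the normal form.
\end{enumerate}

\subsection*{Stage 1: Reducing the query depth.}

\begin{definition}
A \emph{pair} for an LTL formula $\psi$ consists of a $\Sigma$-formula $\psi^\Sigma$ and a $\Pi$-formula $\psi^\Pi$ such that $\psi^\Sigma\approx_w\psi\approx_w\psi^\Pi$ for every word $w$.
\end{definition}

To construct pairs by divide and conquer we need a corresponding notion for contexts. The typical case is $\gamma\U\hole$. On a word where $\gamma$ fails infinitely often, $\U$ can be replaced by $\W$. On any other word the context eventually acts like $\F\hole$, and so it retains just one bit of information about its argument. A \emph{$\Sigma$-context} (\emph{$\Pi$-context}) is a $\Sigma$-formula ($\Pi$-formula) with one placeholder, which lies outside all queries.

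\begin{definition}
A \emph{scheme} for an LTL context $C$ is a tuple $(S,P,s,p)$ consisting of a $\Sigma$-context $S$, a $\Pi$-context $P$, and switches $s,p$, such that for every word $w$ and every formula $\chi$:
\begin{enumerate}
\item[(S1)] $w\models s\vee p$.
\item[(S2)] If $w\models s$ or $\chi$ is constant on $w$, then $S[\chi]\approx_w C[\chi]$.\\
If $w\models p$ or $\chi$ is constant on $w$, then $P[\chi]\approx_w C[\chi]$.
\item[(S3)] If $w\not\models s\wedge p$, then $C[\chi]\approx_w C[\false]$ or $C[\chi]\approx_w C[\true]$.
\end{enumerate}
\end{definition}

Call a context \emph{elementary} if it is $\X\hole$, or if it consists of one binary operator whose arguments are $\hole$ and a \emph{side formula} $\gamma$, in either order. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:templates}
The following objects can be constructed:
\begin{enumerate}
\item[(a)] a pair for $C[\psi]$, from a scheme for $C$ and a pair for $\psi$;
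\item[(b)] a scheme for $C_1[C_2\hole]$, from schemes for $C_1$ and $C_2$;
\item[(c)] a scheme for an elementary context, from a pair for its side formula, if it has one.
\end{enumerate}
In each case the result is assembled from a bounded number of new nodes and a bounded number of copies of the given components and their duals. In particular, the total size grows by at most a constant factor, and the query depth by at most an additive constant.
\end{lemma}

\begin{proposition}\label{prop:balance}
Every LTL formula of size $n\ge2$ has a pair of size $n^{O(1)}$ and query depth $O(\log n)$, computable in polynomial time.
\end{proposition}

\begin{proof}
We construct pairs and schemes by simultaneous recursion. The size of a context does not include its placeholder. A formula $\psi$ of size $1$ has the pair $(\psi,\psi)$, and the context $\hole$ has the scheme $(\hole,\hole,\true,\true)$.

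Given a formula $\psi$ of size $m\geq2$, choose a deepest node whose subtree has more than $m/2$ nodes. This node is not a leaf, and it gives a decomposition $\psi=C[E[\psi']]$ in which $E$ is elementary, and $C$, $\psi'$, and the side formula of $E$ have size at most $m/2$.

A context of size $m\geq1$ is a composition of elementary contexts whose sizes add up to $m$. Choose the first of them at which the partial sum exceeds $m/2$. This gives a decomposition $C_1[E[C_2\hole]]$ in which $C_1$ and $C_2$ have size at most $m/2$, and $E$ is elementary, with a side formula of size less than $m$.

In both cases at most three recursive calls and three applications of Lemma~\ref{lem:templates} yield the required object. Any two consecutive levels of the recursion at least halve the size, so the recursion has depth $O(\log n)$. Each level multiplies the size of the output by a constant and adds a constant to its query depth.
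\qed
\end{proof}

\subsection*{Stage 2: Replacing the queries by one number.}

\begin{proposition}\label{prop:count}
Let $q_1,\dots,q_r$ be queries of total size $K$ and query depth at most $H$, where $r\geq1$. There are a number $h=O(\log K+H)$, a map $\Phi$ from words to $\{0,\dots,8^h-1\}$, and formulas $\theta_c,\kappa_{i,c}\in\Sigma_1$ for $0\le c\le 8^h$ and $1\le i\le r$, such that for every word $w$:
\begin{enumerate}
\item[(a)] $\theta_c\approx_w\tv{\Phi(w)\ge c}$;
\item[(b)] if $\Phi(w)=c$, then $\kappa_{i,c}\approx_w\tv{w\not\models q_i}$.
\end{enumerate}
The formulas can be chosen to satisfy whichever of the following conditions we wish:
\begin{enumerate}
\item[(I)] together they have $K\cdot2^{O(h)}$ distinct subformulas, and they are computable in time polynomial in $K\cdot 2^h$;
\item[(II)] each of them has size $K\cdot 2^{O(h\log h)}$.
\end{enumerate}
\end{proposition}

The proof takes up the rest of this stage.

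\paragraph{Addresses.}
Form a tree from a new root and all occurrences of queries in $q_1,\dots,q_r$. The children of the root are $q_1,\dots,q_r$, and the children of an occurrence of $\GF\sigma$ are the outermost occurrences of queries in $\sigma$. Let $N(v)$ be the number of nodes in the subtree of $v$. The sum of $N(u)/N(v)$ over the children $u$ of $v$ is less than $1$. By Kraft's inequality there is a binary prefix code for these children in which the codeword of $u$ has length $\lceil\log(N(v)/N(u))\rceil\ge1$.

The \emph{address} of a node is the concatenation of the codewords on the path leading to it. Its length is at most $\log(K+1)+H$. Let $h\ge2$ be the least number that exceeds the lengths of all addresses. From now on we identify occurrences of queries with their addresses. The letters $u,v,z$ range over \emph{all} binary strings of length at most $h$, $|v|$ is the length of $v$, and $u\succeq v$ means that $v$ is a prefix of $u$. For every query $v$ we have
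\begin{equation}\label{eq:kraft}
\sum_{u\text{ child of }v}2^{-(|u|-|v|)}\le1 .
\end{equation}
Given a word $w$, put $x_v=1$ if $v$ is a query that holds on $w$, and $x_v=0$ otherwise.

Let $v$ be a query with body $\sigma_v$. Each child $u$ of $v$ occurs in $\sigma_v$ as a query literal $\ell_u$. Put $b_u=1$ if $\ell_u$ is positive and $b_u=0$ otherwise, so that $w\models\ell_u$ iff $x_u=b_u$. Given a formula $\rho_u\in\Sigma_1$ for every child $u$, let $\sigma_v\{\rho_u\}\in\Sigma_1$ be the result of replacing every $\ell_u$ by $\rho_u$.

\begin{lemma}\label{lem:subst}
Let $v$ be a query and let $w$ be a word.
\begin{enumerate}
\item[(a)] If $x_v=1$, and $\rho_u\approx_w\true$ whenever $w\models\ell_u$, then $\F\sigma_v\{\rho_u\}\approx_w\true$.
\item[(b)] If $x_v=0$, and $\rho_u\approx_w\false$ whenever $w\not\models\ell_u$, then $\F\sigma_v\{\rho_u\}\approx_w\false$.
\end{enumerate}
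\end{lemma}

\begin{proof}
In (a) we have $\sigma_v\sqsubseteq_w\sigma_v\{\rho_u\}$, and $\sigma_v$ holds infinitely often. In (b) we have $\sigma_v\{\rho_u\}\sqsubseteq_w\sigma_v\approx_w\false$.
\qed
\end{proof}

\paragraph{The weighted count.}
For $|v|\le t\le h$ we count the true queries below $v$, cut off at length $t$:
\[
\Phi_t(v)=\sum_{u\succeq v,\ |u|<t}4^{|u|-|v|}\,x_u .
\]
This number depends on the word $w$, and we define $\Phi(w)=\Phi_h(\varepsilon)$. The definition gives $\Phi_t(v)<8^{t-|v|}/7$ and
\begin{align}
\Phi_t(v)&=x_v+4\big(\Phi_t(v0)+\Phi_t(v1)\big) &&\text{for } |v|<t, \label{eq:step}\\
\Phi_t(v)&=\Phi_d(v)+4^{d-|v|}\sum_{z\succeq v,\ |z|=d}\Phi_t(z) &&\text{for } |v|\le d\le t. \label{eq:split}
\end{align}

\paragraph{Proof of Proposition~\ref{prop:count} with condition (I).}
For $0\le c\le8^h$, $b\in\{0,1\}$, and $u\succeq v$ with $|u|<h$, we construct formulas $T(v,c)$ and $L(v,c,u,b)$ of $\Sigma_1$ such that on every word $w$
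\[
T(v,c)\approx_w\tv{\Phi_h(v)\ge c},\qquad
L(v,c,u,b)\approx_w\tv{x_u=b}\ \text{ if }\Phi_h(v)=c .
\]
We use downward induction on $|v|$. For $|v|=h$ take $T(v,c)=\tv{c=0}$; there is no $u$ to consider. For $|v|<h$, write $\Psi=\Phi_h(v0)+\Phi_h(v1)$. For $j\in\{0,1\}$ and $u\succeq vj$ define
\begin{align*}
T'(v,c)&=\bigvee_{c_0+c_1=c}T(v0,c_0)\wedge T(v1,c_1),\\
L'(v,c,u,b)&=\bigvee_{c_0+c_1=c}T(v0,c_0)\wedge T(v1,c_1)\wedge L(vj,c_j,u,b).
\end{align*}
Then $T'(v,c)\approx_w\tv{\Psi\ge c}$. If $\Psi=c$, then all disjuncts of $L'$ are eventually false, except possibly the one with $c_0=\Phi_h(v0)$ and $c_1=\Phi_h(v1)$. So in this case $L'(v,c,u,b)\approx_w\tv{x_u=b}$.

Let $E(v,c)=\F\sigma_v\{L'(v,c,u,b_u)\}$ if $v$ is a query, and $E(v,c)=\false$ otherwise. By Lemma~\ref{lem:subst}, $\Psi=c$ implies $E(v,c)\approx_w\tv{x_v=1}$. Since $\Phi_h(v)=x_v+4\Psi$, the following formulas have the required properties:
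\begin{align*}
T(v,4c)&=T'(v,c),\\
T(v,4c+1)&=T'(v,c+1)\vee\big(T'(v,c)\wedge E(v,c)\big),\\
T(v,4c+2)=T(v,4c+3)&=T'(v,c+1),\\
L(v,c,v,b)&=\tv{c\bmod4=b},\\
L(v,c,u,b)&=L'(v,\lfloor c/4\rfloor,u,b)\qquad\text{for }u\ne v.
\end{align*}
Take $\theta_c=T(\varepsilon,c)$ and $\kappa_{i,c}=L(\varepsilon,c,q_i,0)$. There are $2^{O(h)}$ definitions, and each adds $O(8^h+K)$ subformulas.
\qed

\paragraph{A game for condition (II).}
Unfolding these formulas into trees costs a factor $2^{O(h)}$ at each of $h$ levels, which gives size $K\cdot2^{O(h^2)}$. To do better we describe formulas by strategies, in the manner of \cite{KW90}.

A formula $\theta$ \emph{separates} a set $A$ of words from a set $B$ if $\theta\approx_w\true$ for all $w\in A$ and $\theta\approx_w\false$ for all $w\in B$. Two cooperating players, Alice and Bob, play on positions $(A,B)$. The play ends as soon as $A$ or $B$ is empty. Otherwise they choose one of the following moves.
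\begin{itemize}
\item \emph{Sending a bit}, at cost $1$. Alice splits $A$ into $A_0$ and $A_1$, and the play continues from $(A_0,B)$ or $(A_1,B)$. Alternatively, Bob does the same with $B$.
\item \emph{Calling a query} $v$, which is allowed if $x_v=1$ on all of $A$ and $x_v=0$ on all of $B$. If $v$ has no children, the play ends at no further cost. Otherwise a referee names a child $u$ of $v$, the call costs $|u|-|v|$, and the play continues from $(\{w\in A: w\models\ell_u\},\{w\in B: w\not\models\ell_u\})$.
\end{itemize}

\begin{lemma}\label{lem:game}
Suppose the players have a strategy under which every play from $(A,B)$ ends with total cost at most $k$. Then a formula of $\Sigma_1$ of size at most $K'4^k$ separates $A$ from $B$, where $K'=K+2$.
\end{lemma}

\begin{proof}
We use induction on the tree of all plays, which is finite. If $A$ is empty take $\false$, and if $B$ is empty take $\true$. If a bit is sent, take the disjunction (for Alice) or the conjunction (for Bob) of the formulas for the two successor positions. Its size is at most $1+2K'4^{k-1}\le K'4^k$.

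If $v$ is called, let $\rho_u$ be the formula for the position reached when the referee names $u$. By Lemma~\ref{lem:subst}, $\F\sigma_v\{\rho_u\}$ separates $A$ from $B$. If $v$ has no children, its size is at most $K'$. Otherwise $k\ge1$, and by \eqref{eq:kraft} its size is at most
\[
K'+\sum_uK'4^{k-(|u|-|v|)}\le K'+\tfrac12K'4^k\le K'4^k. \tag*{\qed}
\]
\end{proof}

We present strategies as communication protocols. Alice holds a word $w^A\in A$ and Bob a word $w^B\in B$, and the current position consists of the words that are consistent with the play so far. A statement about $w^A$ and $w^B$ is \emph{known} if it holds for all pairs in the current position. Positions only shrink, so what is known stays known.

Let $\delta_t(v)$ be the value of $\Phi_t(v)$ on $w^A$ minus its value on $w^B$, and put
\[
\beta_t(v,d)=\sum_{z\succeq v,\ |z|=d}\delta_t(z).
\]
By \eqref{eq:step}, if $x_u$ differs on the two words and $|u|<t$, then $\delta_t(u)$ is odd and hence nonzero. This applies whenever the referee has named $u$.

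We use the following result of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS83}; see also Valiant \cite{Val84}. For $1\le k\le N$, the function ``at least $k$ of $N$ inputs are true'' has a formula of depth $O(\log N)$ built from the inputs with binary $\wedge$ and $\vee$.

\begin{lemma}\label{lem:select}
Suppose Alice holds natural numbers $a_1,\dots,a_l$ and Bob holds natural numbers $a'_1,\dots,a'_l$, where $l\le L$, and it is known that $L\geq\sum a_i>\sum a'_i$. By sending $O(\log L)$ bits they can find an $i$ for which $a_i>a'_i$ is known.
\end{lemma}

\begin{proof}
Each player writes each number in unary, padded with zeros to length $L$. Alice announces $k=\sum a_i$. The formula for threshold $k$ on $lL$ inputs is true on her string and false on Bob's. The players walk down this formula, with Alice choosing a true argument at every $\vee$ and Bob a false one at every $\wedge$. They reach an input that is true for her and false for him. If it is a digit of the $i$-th number, then $a_i>a'_i$.
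\qed
\end{proof}

The players look for strings $z$ with $\delta_t(z)>0$. The next lemma shows that a difference in the wrong direction can be traded for one in the right direction.

\begin{lemma}\label{lem:comp}
Let $u\succeq v$ and $|v|\le d\le|u|<t$. Suppose it is known that $\delta_t(u)\ne0$ and $\beta_t(v,d)\ge-\frac12\cdot4^{|u|-d}$. By sending $O(t-|v|)$ bits the players can find a string $z\succeq v$ with $d\le|z|<t$ for which $\delta_t(z)>0$ is known.
\end{lemma}

\begin{proof}
The players exchange their values of $\Phi_t(u)$. If $\delta_t(u)>0$ they take $z=u$, so assume $\delta_t(u)\le-1$. Let $e=|u|-d$. Let $Z$ consist of the strings $z\succeq v$ of length $d$ that are not prefixes of $u$, together with the siblings of the prefixes of $u$ of lengths $d+1,\dots,|u|$. (Siblings differ exactly in their last bit.) Applying \eqref{eq:step} along the prefixes of $u$ gives
\[
\beta_t(v,d)=\sum_{z\in Z}4^{|z|-d}\delta_t(z)+4^e\delta_t(u)+\eta .
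\]
Here $\eta$ collects the contributions of the bits $x_{u'}$ for the prefixes $u'$ of $u$ with $d\le|u'|<|u|$, so $\eta\le1+4+\dots+4^{e-1}<4^e/3$. Therefore
\[
\sum_{z\in Z}4^{|z|-d}\delta_t(z)>4^e\big(-\tfrac12+1-\tfrac13\big)>0 .
\]
On either word, the numbers $4^{|z|-d}\Phi_t(z)$ for $z\in Z$ add up to at most $\Phi_t(v)$. So Lemma~\ref{lem:select} applies to them with $L=8^{t-|v|}$ and yields $z$.
\qed
\end{proof}

The saving now comes from the cut-off. If the players' counts agree on the lower half of the tree, they can work in the upper half with numbers of half the length.

\begin{lemma}\label{lem:search}
There is a constant $\lambda$ with the following property. Let $|v|<t\le h$ and $m=t-|v|$, and suppose $\delta_t(v)>0$ is known. Then the players have a procedure $\Search(v,t)$ that calls only queries extending $v$, and stops only when the play has ended or the referee has just named a query of length at least $t$. Its cost is at most $\lambda m\log m$, not counting its last move if that move is a call.
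\end{lemma}

\begin{proof}
We use induction on $m$. If the play ends at any point, the procedure stops.

If $m=1$, then $\delta_t(v)>0$ says that $x_v=1$ on $w^A$ and $x_v=0$ on $w^B$. The players call $v$. Every child of $v$ has length at least $t$.

If $m\ge2$, put $k=\lceil m/2\rceil$ and $d=|v|+k<t$. The players exchange their values of $\sum_{z\succeq v,\,|z|=d}\Phi_t(z)$, which takes $O(m)$ bits and makes the value of $\beta_t(v,d)$ known. There are two cases.

\smallskip\noindent\emph{Case $\beta_t(v,d)=0$.} By \eqref{eq:split} we have $\delta_d(v)=\delta_t(v)>0$, so the players can run $\Search(v,d)$. If the play has not ended, the referee has just named a query $u\succeq v$ with $|u|\ge d$. If $|u|\ge t$, they stop. Otherwise this call has cost less than $m$, and $\delta_t(u)\ne0$ is known. Lemma~\ref{lem:comp} yields $z\succeq v$ with $d\le|z|<t$ and $\delta_t(z)>0$, and they run $\Search(z,t)$. The two recursive invocations have parameters $k$ and at most $m-k$.

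\smallskip\noindent\emph{Case $\beta_t(v,d)\ne0$.} By Lemma~\ref{lem:select}, with the roles exchanged if $\beta_t(v,d)<0$, the players find $u\succeq v$ with $|u|=d$ and $\delta_t(u)\ne0$. Put $j=\lceil k/2\rceil$ and $d'=|v|+j$. From \eqref{eq:split}, $\delta_t(v)>0$, and $\delta_{d'}(v)<8^j/7$ we get
\[
\beta_t(v,d')=\frac{\delta_t(v)-\delta_{d'}(v)}{4^j}>-\frac{2^j}{7}\ge-\frac{2^{k-j+1}}{7}\ge-\frac12\cdot4^{k-j}.
\]
Since $k-j=|u|-d'$, Lemma~\ref{lem:comp} applies with $d'$ in place of $d$. It yields $z\succeq v$ with $d'\le|z|<t$ and $\delta_t(z)>0$, and the players run $\Search(z,t)$. This invocation has parameter at most $m-j\le3m/4$.

\smallskip
In both cases the parameters of the recursive invocations add up to at most $m$, and each is at most $3m/4$. All other moves that have to be counted cost at most $\lambda_0m$, for a constant $\lambda_0$. So the cost is at most $\lambda_0m+\lambda m\log(3m/4)$, which equals $\lambda m\log m$ for $\lambda=\lambda_0/\log(4/3)$.
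\qed
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:count} with condition (II).}
No query has length $h$ or more. So $\Search(z,h)$ always ends the play, and its cost, including the last move, is at most $\lambda h\log h+h$.

For $\theta_c$, start from $A=\{w:\Phi(w)\ge c\}$ and $B=\{w:\Phi(w)<c\}$. Then $\delta_h(\varepsilon)>0$ is known, and the players run $\Search(\varepsilon,h)$.

For $\kappa_{i,c}$, start from $A=\{w:\Phi(w)=c,\ w\not\models q_i\}$ and $B=\{w:\Phi(w)=c,\ w\models q_i\}$. Then $\beta_h(\varepsilon,0)=\delta_h(\varepsilon)=0$ and $\delta_h(q_i)\ne0$ are known. The players apply Lemma~\ref{lem:comp} with $v=\varepsilon$, $u=q_i$, $d=0$, and $t=h$, and run $\Search(z,h)$ on the resulting $z$.

Both strategies have cost $O(h\log h)$, and Lemma~\ref{lem:game} turns them into the required formulas.
\qed

\subsection*{Stage 3: Covering the initial positions.}

Let $\varphi$ be an LTL formula, and let $\psi_1,\dots,\psi_r$ be its subformulas with top operator $\U$ or $\M$. We may assume $r\ge1$, since otherwise $\varphi\in\Pi_1$ is in normal form. Put $q_i=\GF\psi_i^\Sigma$, using the pairs of Proposition~\ref{prop:balance}. Then $w\models q_i$ iff $\psi_i$ holds infinitely often on $w$. Apply Proposition~\ref{prop:count} to these queries, and define the \emph{guards} $g_{i,c}=\G\,\ov{\kappa_{i,c}}\in\Pi_1$.

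For every $c$ and every subformula $\psi$ of $\varphi$ we define $\psi^\flat_c\in\Pi_1$ and $\psi^\sharp_c\in\Sigma_2$, following the translations of \cite{SE20}. Both maps leave constants and literals unchanged and commute with all operators, except that
\[
\begin{array}{ll}
(\alpha\U\beta)^\flat_c=g_{i,c}\wedge(\alpha^\flat_c\W\beta^\flat_c),\qquad&
(\alpha\W\beta)^\sharp_c=\alpha^\sharp_c\U(\beta^\sharp_c\vee\G\alpha^\flat_c),\\[1ex]
(\alpha\M\beta)^\flat_c=g_{i,c}\wedge(\alpha^\flat_c\R\beta^\flat_c),&
(\alpha\R\beta)^\sharp_c=(\alpha^\sharp_c\vee\G\beta^\flat_c)\M\beta^\sharp_c .
\end{array}
\]
In the left column, $i$ is the index of the subformula being translated.

\begin{proposition}\label{prop:assemble}
We have
\begin{equation}\label{eq:nf}
\varphi\equiv\bigvee_{0\le c<8^h}\Big(\GF\theta_c\wedge\FG\,\ov{\theta_{c+1}}\wedge\varphi^\sharp_c\Big),
\end{equation}
and the right-hand side is in normal form.
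\end{proposition}

\begin{proof}
The formula is in normal form because $\theta_c\in\Sigma_1$ and $\FG\,\ov{\theta_{c+1}},\varphi^\sharp_c\in\Sigma_2$. By Proposition~\ref{prop:count}(a), the first two conjuncts hold on $w$ iff $\Phi(w)=c$. So fix $w$, put $c=\Phi(w)$, and omit the index $c$. It suffices to prove, for every subformula $\psi$ of $\varphi$:
\begin{enumerate}
\item[(i)] $\psi^\flat$ implies $\psi$ at every position of $w$, and $\psi^\flat\approx_w\psi$;
\item[(ii)] $\psi^\sharp$ and $\psi$ agree at every position of $w$.
\end{enumerate}
We use structural induction. Only the four special cases need an argument.

For (i), let $\psi=\psi_i=\alpha\U\beta$. Suppose $\psi$ holds infinitely often. Then $\kappa_i\approx_w\false$, so $g_i\approx_w\true$. Moreover $\beta$ holds infinitely often, so $\alpha\U\beta$ and $\alpha\W\beta$ agree at every position. The claim follows from the induction hypothesis. Suppose now that $\psi\approx_w\false$. Then $\kappa_i\approx_w\true$, so $g_i$ and $\psi^\flat$ are false at every position, and the claim holds again. The case $\psi_i=\alpha\M\beta$ is the same, except that it is $\alpha$ that holds infinitely often in the first alternative.

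For (ii), let $\psi=\alpha\W\beta$. By the induction hypothesis, $\psi^\sharp$ agrees everywhere with $\alpha\U(\beta\vee\G\alpha^\flat)$. This formula implies $\psi$, because $\alpha^\flat$ implies $\alpha$ at every position. Conversely, it follows from $\alpha\U\beta$. It also follows from $\G\alpha$, because then $\alpha^\flat\approx_w\true$, and so $\G\alpha^\flat$ holds at some later position. For $\psi=\alpha\R\beta$ we argue in the same way with $(\alpha\vee\G\beta^\flat)\M\beta$, using $\psi\equiv(\alpha\M\beta)\vee\G\beta$.
\qed
\end{proof}

\subsection*{The Normalization Theorem}

\begin{theorem}\label{thm:main}
Let $\varphi$ be an LTL formula of size $n\ge4$.
\begin{enumerate}
\item[(a)] There is a formula $\varphi'\equiv\varphi$ in normal form with $|\varphi'|\le n^{O(\log\log n)}$.
\item[(b)] There is a formula $\varphi''\equiv\varphi$ in normal form with $\|\varphi''\|\le n^{O(1)}$. It can be computed, as a directed acyclic graph, in time polynomial in $n$.
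\end{enumerate}
Both formulas can be taken to be disjunctions of $n^{O(1)}$ terms $\GF\theta\wedge\psi$ with $\theta\in\Sigma_1$ and $\psi\in\Sigma_2$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:balance}, the queries $q_1,\dots,q_r$ of Stage 3 have total size $K=n^{O(1)}$ and query depth $H=O(\log n)$. Hence $h=O(\log n)$, and the formula \eqref{eq:nf} has $8^h=n^{O(1)}$ disjuncts of the stated shape.

For (a), use condition (II) of Proposition~\ref{prop:count}. All $\theta_c$ and $g_{i,c}$ then have size at most some $D=K\cdot2^{O(h\log h)}=n^{O(\log\log n)}$. Every $\psi^\flat_c$ has size $O(nD)$, and so $\varphi^\sharp_c$ has size $O(n^2D)$. The whole formula has size $O(8^hn^2D)=n^{O(\log\log n)}$.

For (b), use condition (I). The formulas $\theta_c$, $\kappa_{i,c}$ and their duals have $n^{O(1)}$ distinct subformulas, and every disjunct of \eqref{eq:nf} adds $O(n)$ more. All steps take polynomial time.
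\qed
\end{proof}

\section{Summary of the normalization algorithm}\label{sec:summary}

The polynomial-time algorithm of Theorem~\ref{thm:main}(b) proceeds as follows.
\begin{enumerate}
\item For every $\U$- or $\M$-subformula $\psi_i$ of $\varphi$, compute a query $q_i\equiv\GF\psi_i$ of logarithmic query depth, by recursively cutting $\psi_i$ into halves.
\item Assign binary addresses to all occurrences of queries. Fill in the tables $T$ and $L$, from long strings to short ones, and read off $\theta_c$ and $\kappa_{i,c}$ at the empty string.
\item For every value $c$ of the count, form the guards and the formula $\varphi^\sharp_c$, and output \eqref{eq:nf}.
\end{enumerate}
The formula of Theorem~\ref{thm:main}(a) differs only in the second step, where $\theta_c$ and $\kappa_{i,c}$ are read off the strategies built from Lemma~\ref{lem:search}.

\section{Extensions}\label{sec:ext}

\paragraph{The operators $\R$ and $\M$.}
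Our output may contain $\R$ and $\M$ even if the input does not. In Theorem~\ref{thm:main}(b) they can be removed using $\alpha\M\beta\equiv\beta\U(\alpha\wedge\beta)$ and $\alpha\R\beta\equiv\beta\W(\alpha\wedge\beta)$. This preserves the normal form and at most doubles the number of distinct subformulas. The bound of Theorem~\ref{thm:main}(a) is claimed only for the full syntax.

\paragraph{Dual normal form.}
Normalizing $\ov\varphi$ and dualizing the result gives, within the same bounds, a conjunction of $n^{O(1)}$ formulas $\FG\pi\vee\psi$ with $\pi\in\Pi_1$ and $\psi\in\Pi_2$ that is equivalent to $\varphi$.

\paragraph{Rabin pairs.}
The language of every formula of $\Pi_2$ is recognized by a deterministic B\"uchi automaton, and that of every formula of $\Sigma_2$ by a deterministic co-B\"uchi automaton \cite{SE20,ERS24}. In the product of these automata, each term $\GF\theta\wedge\psi$ of Theorem~\ref{thm:main} becomes one Rabin pair.

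\begin{corollary}
The language of an LTL formula of size $n$ is recognized by a deterministic Rabin automaton with $n^{O(1)}$ pairs.
\end{corollary}

The translation of \cite{EKS20} uses up to $2^n$ pairs. The corollary concerns only the number of pairs, and does not improve the known bounds on the number of states.

\paragraph{Inputs with sharing.}
Theorem~\ref{thm:main} measures the input by its syntax tree. This cannot be relaxed, just as Gottlob's theorem distinguishes trees of queries from acyclic graphs \cite{Got95}. The proof below uses a chain of loops in the style of Wagner \cite{Wag79}.

\begin{proposition}
For every $k\ge1$ there is a formula $\varphi_k$ with $\|\varphi_k\|=O(k)$ such that every equivalent formula $\psi\in\Delta_2$ satisfies $\|\psi\|\ge2^k-1$.
\end{proposition}

\begin{proof}
Read a letter over $\{a_1,\dots,a_k\}$ as a binary number with most significant bit $a_1$. For $1\le i\le k$ define
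\[
\mu_0=\true,\qquad \varphi_i=\GF(\mu_{i-1}\wedge a_i),\qquad \mu_i=\mu_{i-1}\wedge(a_i\vee\ov{\varphi_i}).
\]
Together with their duals, these formulas have $O(k)$ distinct subformulas. Let $m$ be the largest letter that occurs infinitely often in a word, so that almost all of its letters are at most $m$. By induction on $i$, the formula $\varphi_i$ holds iff the $i$-th bit of $m$ is $1$, and at almost all positions $\mu_i$ holds iff the current letter agrees with $m$ on the first $i$ bits. So $\varphi_k$ states that $m$ is odd.

Let $\psi\equiv\varphi_k$ be a Boolean combination of $l$ distinct formulas of $\Sigma_2\cup\Pi_2$. Take the product of complete deterministic B\"uchi automata for these formulas or their negations. It has sets of states $F_1,\dots,F_l$ such that the truth of $\psi$ on a word depends only on which $F_j$ its run visits infinitely often.

Let $Q_{2^k-1}$ be a reachable bottom strongly connected component of the product. For $m=2^k-1,\dots,1$, let $Q_{m-1}\subseteq Q_m$ be a bottom strongly connected component of the restriction of $Q_m$ to the letters smaller than $m$. For every $m$, some word reaches $Q_m$ and then takes exactly the transitions of $Q_m$ with letters at most $m$, each of them infinitely often. This word satisfies $\psi$ iff $m$ is odd. Hence the sets $\{j:F_j\cap Q_m\ne\emptyset\}$ differ for consecutive values of $m$. They also increase with $m$, so $l\ge2^k-1$.
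\qed
\end{proof}

The closed form of \cite{SE20} has $2^{O(\|\varphi\|)}$ distinct subformulas. For inputs with sharing it is therefore optimal, up to the constant in the exponent.

\section{Conclusions}

The exponential blow-up of the known normalization procedures for LTL is not inherent. A weighted count of the queries that hold on a word can replace the full set of its recurring subformulas. This gives normal forms with polynomially many distinct subformulas, and normal forms whose syntax trees have $n^{O(\log\log n)}$ nodes.

We have not settled whether syntax trees of polynomial size always exist, and we have no superpolynomial lower bound. The factor $\log\log n$ comes only from the recursion in Lemma~\ref{lem:search}, so a strategy of cost $O(h)$ would give a polynomial bound. The constants in our exponents are large and we have not implemented the construction. We make no claim that it is better than the rewrite system of \cite{ERS23} on formulas of practical size.

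\appendix
\section{Appendix}

We prove Lemma~\ref{lem:templates}. Fix a word $w$ and write $\approx$ and $\sqsubseteq$ for $\approx_w$ and $\sqsubseteq_w$. The letter $b$ ranges over $\{\true,\false\}$.

The dual $\ov C$ of a context leaves the placeholder unchanged, so that $\ov C[\ov\chi]$ is the dual of $C[\chi]$. If $(S,P,s,p)$ is a scheme for $C$, then $(\ov P,\ov S,p,s)$ is a scheme for $\ov C$. Likewise, the duals of the components of a pair for $\psi$ form a pair for $\ov\psi$. In (a) and (b) it is therefore enough to construct the $\Sigma$-component. The $\Pi$-component is obtained by applying the same construction to the duals and dualizing the result.

\medskip\noindent\textbf{Part (a).}
Let $(S,P,s,p)$ be a scheme for $C$. Put
\[
y=\FG\big(P[\psi^\Pi]\vee\ov{S[\true]}\big),\qquad
(C[\psi])^\Sigma=S\big[(s\wedge\psi^\Sigma)\vee(\ov s\wedge y)\big].
\]
If $w\models s$, then $(C[\psi])^\Sigma\approx S[\psi]\approx C[\psi]$ by (S2).

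Otherwise $w\models p$ by (S1), and (S2) gives $P[\psi^\Pi]\approx C[\psi]$ and $S[\true]\approx C[\true]$. So $y$ holds iff $C[\true]\sqsubseteq C[\psi]$, that is, iff $C[\psi]\approx C[\true]$. If $y$ does not hold, then $C[\psi]\approx C[\false]$ by (S3). In both cases $C[\psi]\approx C[y]$. Since $y$ is constant on $w$, (S2) gives $(C[\psi])^\Sigma\approx S[y]\approx C[y]\approx C[\psi]$.

\medskip\noindent\textbf{Part (b).}
Let $C=C_1[C_2\hole]$, and let $(S_i,P_i,s_i,p_i)$ be a scheme for $C_i$. Define
\[
s=s_2\wedge(s_1\vee\ov{p_2}),\qquad p=p_2\wedge(p_1\vee\ov{s_2}).
\]
These definitions are symmetric under duality.

\emph{Conditions (S1) and (S3).} Suppose exactly one of $s_2,p_2$ holds. Then exactly one of $s,p$ holds. Moreover $C_2[\chi]\approx C_2[b]$ for some $b$, and so $C[\chi]\approx C[b]$.

Suppose both $s_2$ and $p_2$ hold. Then $s$ and $p$ have the values of $s_1$ and $p_1$, which gives (S1). If one of them fails, then $C[\chi]=C_1[C_2[\chi]]\approx C_1[b]$ for some $b$. For $b=\false$, the chain $C_1[\false]\sqsubseteq C[\false]\sqsubseteq C[\chi]$ yields $C[\chi]\approx C[\false]$. The case $b=\true$ is symmetric.

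\emph{The context $S$.} By (S2), $(S_2[b],P_2[b])$ is a pair for $C_2[b]$. So part (a) gives $\Sigma$-formulas $\tau_\true$ and $\tau_\false$ with $\tau_b\approx C[b]$. Let $e=s_1\wedge s_2$ and
\begin{align*}
I_i\hole&=\ov e\U\big(\hole\wedge(e\vee\ov{P_i[\false]})\big)\qquad(i=1,2),\\
J\hole&=\big(\hole\wedge(e\vee\tau_\true)\big)\vee(\ov e\wedge\tau_\false),\\
S\hole&=J\big[I_1\big[S_1\big[I_2\big[S_2\hole\big]\big]\big]\big].
\end{align*}
This is a $\Sigma$-context. When $e$ fails, $I_i$ serves to recover a truth value $b$ from $C_i[b]$, and $J$ turns $b$ into $C[b]$.

\emph{Condition (S2).} If $w\models e$, then $I_1$, $I_2$, and $J$ act as the identity, and $S[\chi]\approx S_1[S_2[\chi]]\approx C[\chi]$ for every $\chi$.

Now let $w\not\models e$, and assume that $w\models s$ or that $\chi$ is constant on $w$. In the first case $s_2$ holds and $s_1$ fails, so $p_2$ fails. In both cases the scheme for $C_2$ therefore provides a $b$ with
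\[
S_2[\chi]\approx C_2[\chi]\approx C_2[b].
\]
In particular $C[\chi]\approx C[b]$. Since $e$ fails, every formula $\xi$ satisfies
\[
I_i[\xi]\approx\F\big(\xi\wedge\ov{C_i[\false]}\big),\qquad J[\xi]\approx(\xi\wedge C[\true])\vee C[\false].
\]

If $C[\false]\approx C[\true]$, then $J[\xi]\approx C[b]$ for every $\xi$, and we are done.

Otherwise $C_2[\false]\not\approx C_2[\true]$. Also $C_1[\false]\not\approx C_1[\true]$, because $C_1[\false]\sqsubseteq C[\false]\sqsubseteq C[\true]\sqsubseteq C_1[\true]$. So for $i=1,2$ the formula $C_i[\true]\wedge\ov{C_i[\false]}$ holds infinitely often, and hence $I_i[C_i[b]]\approx b$ for both values of $b$. Using $S_1[b]\approx C_1[b]$ we conclude
\[
S[\chi]\approx J[I_1[S_1[b]]]\approx J[b]\approx C[b]\approx C[\chi].
\]

\medskip\noindent\textbf{Part (c).}
For $\X\hole$, and for conjunction and disjunction with $\gamma$, take $s=p=\true$. The contexts $S$ and $P$ are the given context, with $\gamma$ replaced by $\gamma^\Sigma$ and $\gamma^\Pi$, respectively.

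For $C=\gamma\U\hole$ take
\[
s=\true,\qquad p=\GF\,\ov{\gamma^\Pi},\qquad S=\gamma^\Sigma\U\hole,\qquad P=(p\wedge\gamma^\Pi)\W\hole .
\]
Condition (S1) and the first half of (S2) are clear. If $w\models p$, then $\G\gamma$ holds nowhere on $w$, and so $P[\chi]\approx\gamma\W\chi\approx\gamma\U\chi$. If $w\not\models p$, then $\gamma\approx\true$, so $C[\chi]\approx\F\chi$, while $P[\chi]\approx\chi$. These two agree when $\chi$ is constant on $w$, which completes (S2). Moreover $\F\chi$ is constant on $w$ for every $\chi$, and $C[b]\approx b$, which gives (S3). A scheme for $\gamma\R\hole$ follows by duality.

The remaining six contexts reduce to these by the equivalences
\[
\begin{array}{ll}
\gamma\W\chi\equiv(\gamma\U\chi)\vee\G\gamma,\qquad&\gamma\M\chi\equiv(\gamma\R\chi)\wedge\F\gamma,\\[0.5ex]
\chi\U\gamma\equiv\gamma\M(\chi\vee\gamma),&\chi\W\gamma\equiv\gamma\R(\chi\vee\gamma),\\[0.5ex]
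\chi\M\gamma\equiv\gamma\U(\chi\wedge\gamma),&\chi\R\gamma\equiv\gamma\W(\chi\wedge\gamma),
\end{array}
\]
none of which duplicates $\chi$. Each of the six is thus equivalent to a composition of at most three contexts already treated, with side formulas among $\gamma$, $\G\gamma$, and $\F\gamma$. Since $\G\gamma\approx\FG\gamma^\Pi$ and $\F\gamma\approx\GF\gamma^\Sigma$, a single query literal serves as both components of a pair for $\G\gamma$ or $\F\gamma$. At most two applications of part (b) give the scheme.

\medskip\noindent\textbf{Size and depth.}
All the constructions above are fixed templates. A context has only one placeholder, and it lies outside all queries. Filling it therefore adds the sizes of the two parts and takes the maximum of their query depths. This gives the bounds stated in the lemma.
\qed

\end{document}
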